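\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\newcommand{\st}[1]{\langle #1\rangle}

\title{\bf Global invariance of the BFV--complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The BFV-complex is a differential graded Poisson algebra attached to a coisotropic submanifold, or to a coisotropic ideal, by means of several choices. Sch\"atz showed that its germ along a coisotropic submanifold does not depend on them.

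We determine the dependence without passing to germs. Two BFV-complexes built on tubular neighbourhoods are isomorphic if and only if some Poisson diffeomorphism between the neighbourhoods matches the submanifolds. The isomorphisms covering such a diffeomorphism form a weakly contractible space.

For any coisotropic ideal of any Poisson algebra in characteristic zero, singular or not, we show that any two BFV-complexes are stably isomorphic, and canonically isomorphic in the homotopy category. Strict functoriality holds in codimension one but fails in general.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Batalin, Fradkin and Vilkovisky encoded first class constraints in a differential graded (dg) Poisson algebra, the BFV-complex (\cite{BF}, \cite{BV}). Its homological meaning was worked out in \cite{FHST} and \cite{Stasheff}. Bordemann, Herbig and Sch\"atz adapted it to coisotropic submanifolds with non-trivial normal bundle (\cite{Bordemann}, \cite{Herbig}, \cite{Schaetz1}). The construction involves three choices: 1.\ a resolution of the functions on the constraint set, which for a submanifold comes from a tubular neighbourhood, 2.\ an extension of the Poisson bracket to the ghost variables, and 3.\ a charge.

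Two kinds of invariance results are known. Sch\"atz proved that any two BFV-complexes of a coisotropic submanifold become isomorphic after restriction to suitable smaller neighbourhoods, and that some restriction is needed in general \cite[Theorem 2]{Schaetz2}. L\^e, Tortorella and Vitagliano extended this local statement to Jacobi manifolds \cite{LTV}. For singular constraints, Herbig conjectured uniqueness up to $P_\infty$-quasi-isomorphism \cite[Introduction]{Herbig}. M\"uller-Lennert, adapting work of Felder and Kazhdan on the BV-formalism \cite{FK}, proved uniqueness up to stable equivalence when the Poisson algebra is the polynomial algebra of a symplectic vector space \cite{ML}. Related questions have been studied for the $L_\infty$-algebra of a coisotropic submanifold (\cite{CS}, \cite{AM}) and for resolutions of Lie--Rinehart pairs (\cite{Pistalo}).

We strengthen both kinds of results. The common source is Theorem \ref{thm:lift} in Section \ref{s:bracket}: every isomorphism of resolutions which is Poisson in degree zero lifts to the BFV-complexes, uniquely up to the flow of an exact Hamiltonian.

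In Section \ref{s:tubular} we deduce a necessary and sufficient condition for two BFV-complexes of coisotropic submanifolds to be isomorphic, with no shrinking: there has to be a Poisson diffeomorphism between the tubular neighbourhoods that matches the submanifolds. Moreover the isomorphisms covering a given diffeomorphism are unique up to homotopy, also in families (Theorem \ref{thm:tubular}). In particular only the image of the tubular neighbourhood matters.

In Section \ref{s:resolution} we drop all regularity assumptions. For any coisotropic ideal of any Poisson algebra in characteristic zero, any two BFV-complexes are stably isomorphic, and there is a canonical isomorphism between them in the homotopy category of dg Poisson algebras (Theorem \ref{thm:stable}). This removes M\"uller-Lennert's hypothesis, and it proves Herbig's conjecture for BFV-complexes in the sense of Definition \ref{d:BFV}. For a closed coisotropic submanifold it gives a well-defined BFV-complex on the whole ambient manifold (Corollary \ref{cor:global}).

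It remains to ask whether the BFV-complex can be made strictly functorial. Section \ref{s:natural} shows that it can in codimension one, and that it cannot in any higher codimension (Theorem \ref{thm:natural}). In codimension two we prove this for infinitesimal symmetries only. We do not treat Jacobi manifolds, nor higher coherences of the canonical isomorphisms of Theorem \ref{thm:stable}.

\section{Preliminaries}\label{s:pre}

This Section fixes the class of resolutions, describes the multiderivations of the ghost algebra, and defines BFV-complexes. Throughout, $\K$ is a field of characteristic zero, $P$ is a commutative unital $\K$-algebra with Poisson bracket $\Pi$, and $J\subset P$ is a {\em coisotropic} ideal, i.e.\ $\Pi(J,J)\subset J$. The main example is the vanishing ideal of a closed coisotropic submanifold $S$ of a Poisson manifold $M$.

\subsection{Koszul--Tate Resolutions}

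A graded $P$-module is {\em of finite type} if it is finitely generated and projective in each degree. We write $\Sym$ for the graded symmetric algebra over $P$.

\begin{Definition}
A {\em resolution} of $P/J$ is a dg $P$-algebra $(R,\delta)$ with $R=\Sym(W)$, where $W$ is of finite type and concentrated in negative degrees, such that $\delta(R^{-1})=J$ and $H^n(R)=0$ for $n<0$.
\end{Definition}

\begin{Lemma}\label{l:tate}
A resolution exists if and only if the module $P/J$ can be resolved by finitely generated projective $P$-modules. In that case $W$ can be chosen free. The condition holds if $P$ is Noetherian, and also if $J\subset\Cinf(M)$ is the vanishing ideal of a closed submanifold $S$.
\end{Lemma}

\begin{proof}
Each $R^n$ is finitely generated and projective, so the condition is necessary. If it holds, then by Schanuel's lemma the kernel at the end of any partial resolution of $P/J$ by finitely generated projectives is finitely generated. Hence Tate's construction \cite{Tate} needs only finitely many free generators in each degree. The Noetherian case is clear.

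For a submanifold, we show that the kernel at the end of a partial resolution of $\Cinf(S)$ by finitely generated free modules is finitely generated. By partitions of unity, the partial resolution remains exact over every open set $O$. If $O$ lies in a chart adapted to $S$, or misses $S$, we can compare it with a Koszul resolution. Schanuel's lemma then shows that the kernel over $O$ has $r$ generators, with $r$ independent of $O$. Now $M$ is the union of $\dim M+1$ open sets, each a disjoint union of such sets $O$. A partition of unity yields $r(\dim M+1)$ global generators.
\end{proof}

\subsection{Ghosts and Multiderivations}

The elements of $W$ are called {\em antighosts}. The {\em ghosts} are the elements of $W^*:=\bigoplus_i (W^{-i})^*$, where $(W^{-i})^*$ has degree $i$. Put $V:=W\oplus W^*$, and let $A$ be the completion of $\Sym(V)$ given by
\[
A^n:=\prod_{p\ge 0}R^{n-p}\otimes_P\Sym(W^*)^p .
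\]
Let $F^p$ be the ideal of series whose ghost part has degree at least $p$. Let $I_q$ be the ideal of series with at least $q$ ghost factors in every term, and put $I:=I_1=F^1$. Then $A/I=R$.

All maps between such algebras are required to be continuous, in each degree, for the filtration $F$. This is automatic if $W=W^{-1}$. The ideal $F^p$ is the closure of the ideal generated by the elements of degree $\ge p$, and $I_q$ is the closure of the $q$th power of $I$. So isomorphisms preserve both filtrations.

The {\em weight} of a monomial is its number of factors from $V$. A monomial of degree $n$ whose ghost part has degree $p$ has weight at most $2p-n$, and $I_q\subset F^q$. Hence a series in $A^n$ converges if the weights of its terms tend to infinity, or if its terms lie in $I_q$ with $q\to\infty$. Note that a monomial of degree zero and positive weight lies in $I$.

By a multiderivation we mean a continuous, graded skew-symmetric one. Every multiderivation from $\Sym(V)$ to $A$ extends continuously to $A$, because in each term of its value every argument retains either all its ghosts or all its antighosts. A multiderivation has {\em weight $m$} if it raises the total weight by $m$. Every multiderivation is the sum of its weight components, and weights add under the Schouten--Nijenhuis bracket $[\cdot,\cdot]$.

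Let $G$ be the $P$-bilinear Poisson bracket on $A$ defined by the pairing $\langle\cdot,\cdot\rangle$ of $W^*$ with $W$. It has weight $-2$. For $W=W^{-1}$ over a manifold, the next Lemma is contained in the computation of the cohomology of $[G,\cdot]$ in \cite{Schaetz1}.

\begin{Lemma}\label{l:G}
Let $\beta$ be a multiderivation of weight $m$ with $[G,\beta]=0$. If $m=0$, assume that $\beta$ vanishes when all its arguments lie in $P$. Then $\beta=[G,\gamma]$ for a multiderivation $\gamma$ of weight $m+2$. In particular $\beta=0$ if $\beta$ has no arguments.
\end{Lemma}

\begin{proof}
Let $\cX_j$ be the space of multiderivations that vanish as soon as more than $j$ arguments lie in $P$. Thus $\cX_0$ consists of the $P$-multilinear ones. Put $d\xi:=[G,\xi]$ for $\xi\in V$. Since the pairing is perfect, $\cX_0$ is a completion of $\Sym(V\oplus dV)$, on which $[G,\cdot]$ acts as $d$. The $P$-linear derivation $\kappa$ with $\kappa(d\xi)=\xi$ and $\kappa(\xi)=0$ satisfies $d\kappa+\kappa d=r$ on monomials with $r$ factors. Both $d$ and $\kappa$ preserve the number of factors coming from each $V^i$, so they act on the completion. Hence $h:=\kappa/r$ is a $P$-linear homotopy which contracts $\cX_0$ onto $P$ and raises the weight by $2$.

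Now let $\beta\in\cX_j$ and $f_1,\dots,f_j\in P$. Since $[G,f_i]=0$, inserting $f_i$ commutes with $[G,\cdot]$ up to sign. So $\beta(f_1,\dots,f_j,\cdot)$ is a closed element of $\cX_0$. By hypothesis it has no component in $P$, hence it is the differential of $h\beta(f_1,\dots,f_j,\cdot)$. The latter expression is again an alternating multiderivation in the $f_i$. Being projective, $V$ admits a connection, and the horizontal lift gives $\gamma\in\cX_j$ with
\[
\gamma(f_1,\dots,f_j,\cdot)=h\beta(f_1,\dots,f_j,\cdot).
\]
For the right choice of sign, $\beta\pm[G,\gamma]$ lies in $\cX_{j-1}$, and it satisfies the hypotheses of the Lemma. We descend in this way to $\cX_{-1}=0$.
\end{proof}

\subsection{The BFV-Complex}

\noindent{\bf Choice 1.} Resolution.\newline
Fix a resolution $(R,\delta)$ of $P/J$ and form the algebra $A$.

\noindent{\bf Choice 2.} Bracket.\newline
A {\em BFV-bracket} is a continuous Poisson bracket of degree zero on $A$ with
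\[
\{f,g\}\equiv\Pi(f,g),\qquad \{c,b\}\equiv\langle c,b\rangle \pmod I
\]
for all $f,g\in P$, $b\in W^{-i}$ and $c\in (W^{-i})^*$. Equivalently, its component of weight $-2$ is $G$, and its component of weight $0$ restricts to $\Pi$ on $P$. Counting degrees and using the Leibniz rule, one finds
\begin{equation}\label{eq:filt}
\{A^n,F^p\}\subset F^{p+\min(n,0)},\qquad \{I_q,I_r\}\subset I_{q+r-1}.
\end{equation}

\begin{Lemma}\label{l:rho}
The map $\rho:I/I_2\to\Der_P(R)$, $\rho(h):=\{h,\cdot\}\bmod I$, is an isomorphism of graded Lie algebras.

If $\Phi$ is a Poisson automorphism of $A$ inducing the identity on $R$, then $(\Phi-\id)(I_q)\subset I_{q+1}$ for all $q$. If $X$ is a degree zero derivation of product and bracket inducing zero on $R$, then $X(I_q)\subset I_{q+1}$ for all $q$.
\end{Lemma}

\begin{proof}
By \eqref{eq:filt} and the Jacobi identity, $\rho$ is a well-defined morphism of Lie algebras. Its values are $P$-linear because $\{W^*,P\}\subset I$. In degree $n$ both sides are identified with $\prod_i R^{n-i}\otimes(W^{-i})^*$, and then $\rho$ is the identity plus terms that raise the weight. So $\rho$ is bijective.

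For $h\in I$ we have $\rho(\Phi h)=\rho(h)$ and $\rho(Xh)=0$. This proves the last two claims for $q\le1$, and the general case follows by taking products.
\end{proof}

\noindent{\bf Choice 3.} Charge.\newline
A {\em charge} is an element $\Omega\in A^1\subset I$ with $\rho(\Omega)=\delta$ and $\{\Omega,\Omega\}=0$.

\begin{Definition}\label{d:BFV}
A {\em BFV-complex} of $(P,J)$ is a dg Poisson algebra $(A,\{\cdot,\cdot\},D:=\{\Omega,\cdot\})$ obtained from these three choices.
\end{Definition}

The BFV-models of \cite{ML} are the case where $W$ is free and the bracket is $\Pi+G$. The complexes of \cite{Schaetz2} are the case where $R$ is a Koszul complex; see Section \ref{s:tubular}.

\begin{Lemma}\label{l:acyclic}
Let $\Omega\in A^1$ satisfy $\rho(\Omega)=\delta$. Then $\{\Omega,\Omega\}\in I_2$, and $D=\{\Omega,\cdot\}$ is a differential on $I_q/I_{q+1}$ with $H^n(I_q/I_{q+1})=0$ for $n<q$. A cocycle of degree $2$ in $I_2/I_3$ is exact if its component in $\wedge^2(W^{-1})^*$ has coefficients in $J$. If $\Omega$ is a charge, then $H^n(I_q)=0$ for $n<q$.
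\end{Lemma}

\begin{proof}
We have $\rho(\{\Omega,\Omega\})=2\delta^2=0$. So $\{\Omega,\Omega\}\in I_2$ and $D^2(I_q)\subset I_{q+1}$. Since $D$ maps $\Sym(W^*)^p$ into $A^{p+1}\subset F^{p+1}$, it acts on $F^p/F^{p+1}=R\otimes\Sym(W^*)^p$ as $\delta\otimes1$. Hence the $p$th graded piece of $I_q/I_{q+1}$ has cohomology $P/J\otimes\Sym^q(W^*)^p$. This is concentrated in degree $p$, and it is zero for $p<q$. All claims follow because the filtrations are complete.
\end{proof}

\section{Choice of Bracket and Charge}\label{s:bracket}

We show that a BFV-complex is determined, together with its isomorphisms, by $\Pi$ and the resolution. The first two Propositions extend known results to the present generality: see \cite{Rothstein}, \cite{Herbig}, \cite{Schaetz2} for the bracket, and \cite{Stasheff}, \cite{ML} for the charge. We need the fact that the automorphisms in them act trivially on $R$.

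\begin{Proposition}\label{p:bracket}
BFV-brackets exist on $A$. Any two are related by an algebra automorphism of $A$ that induces the identity on $R$.
\end{Proposition}

\begin{proof}
Choose a connection on $W$ and give $W^*$ the dual one. The horizontal lift $\pi_0$ of $\Pi$ has weight $0$, and $[G,\pi_0]=0$ because the pairing is parallel. Suppose that $\pi=G+\pi_0+\dots+\pi_m$ has been found such that $[\pi,\pi]$ has weight $\ge m$. By $[\pi,[\pi,\pi]]=0$, the component $\beta$ of weight $m$ of $[\pi,\pi]$ satisfies $[G,\beta]=0$. For $m=0$ it restricts to $[\Pi,\Pi]=0$ on $P$. By Lemma \ref{l:G}, $\beta=-2[G,\pi_{m+2}]$ for some $\pi_{m+2}$ of weight $m+2$, which we add to $\pi$. Only even weights occur, so the induction continues, and its limit is a BFV-bracket.

Now let $\pi,\pi'$ be BFV-brackets, and let $\beta$ be the lowest component of $\pi'-\pi$, of weight $m\ge-1$. The component of weight $m-2$ of $[\pi',\pi']-[\pi,\pi]=0$ is $2[G,\beta]$. If $m=0$, then $\beta$ vanishes on $P$. So $\beta=[X,G]$ for a derivation $X$ of degree zero and weight $m+2\ge1$.

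Such an $X$ maps both $P$ and $I$ into $I$, so it induces a $P$-linear derivation $\bar X$ of $R$. Using dual bases $b_a$, $c^a$ of the modules $W^{-i}$, put $H:=\sum_a\bar X(b_a)c^a$. Then $G(H,\cdot)$ also induces $\bar X$, has weight $m+2$, and commutes with $G$. After subtracting it from $X$ we have $X(A)\subset I$.

The automorphism $e^X$ therefore induces the identity on $R$. It carries $\pi$ to the BFV-bracket $\pi+\beta+(\text{weight}>m)$. Iterating gives automorphisms whose composition converges and carries $\pi$ to $\pi'$.
\end{proof}

\begin{Proposition}\label{p:charge}
For every BFV-bracket a charge exists. Any two charges are related by a Poisson automorphism of $A$ that induces the identity on $R$.
\end{Proposition}

\begin{proof}
By Lemma \ref{l:rho} there is $\Omega\in A^1$ with $\rho(\Omega)=\delta$. Suppose that $\Theta:=\{\Omega,\Omega\}$ lies in $I_q$ with $q\ge2$. Since $D\Theta=0$, it is a cocycle in $I_q/I_{q+1}$. For $q\ge3$ it is exact by Lemma \ref{l:acyclic}. For $q=2$, its component in $\wedge^2(W^{-1})^*$ takes on $b,b'\in W^{-1}$ the value
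\[
\pm\{\{\Theta,b\},b'\}=\pm2\big(D\{Db,b'\}-\{Db,Db'\}\big)\bmod I.
\]
This lies in $\delta(R^{-1})+\Pi(\delta b,\delta b')\subset J$, so $\Theta$ is exact in this case too. Write $\Theta\equiv-2Dh\bmod I_{q+1}$ with $h\in I_q$. By \eqref{eq:filt}, $\{\Omega+h,\Omega+h\}\in I_{q+1}$. Iteration produces a charge.

If $\Omega,\Omega'$ are charges, then $v:=\Omega'-\Omega\in I_2$ by Lemma \ref{l:rho}. Suppose $v\in I_q$ with $q\ge 2$. Then $2Dv=-\{v,v\}\in I_{q+1}$, so $v\equiv Dh\bmod I_{q+1}$ for some $h\in I_q$ of degree zero. The automorphism $\exp\{-h,\cdot\}$ induces the identity on $R$ and maps $\Omega$ to $\Omega'$ modulo $I_{q+1}$. Again we iterate.
\end{proof}

\begin{Proposition}\label{p:inner}
Let $A$ be a BFV-complex.
\begin{enumerate}
\item The ideal $I$ contains no non-zero element that is central for the bracket.
\item Let $X$ be a degree zero derivation of product and bracket with $X(P)\subset I$ and $X\Omega=0$. Then $X=\{DK,\cdot\}$ for some $K\in I$ of degree $-1$. If $X(A)\subset I$, one can take $K\in I_2$.
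\end{enumerate}
\end{Proposition}

\begin{proof}
The lowest weight component of a central element of $I$ commutes with $G$ and has positive weight. It vanishes by Lemma \ref{l:G}.

The lowest component $X_m$ of $X$ has weight $m\ge0$ and commutes with $G$. It vanishes on $P$ if $m=0$. So $X_m=G(H_m,\cdot)$ for some $H_m$ of degree zero and weight $m+2$, and $H_m\in I$. The derivation $X-\{H_m,\cdot\}$ has higher weight, preserves the bracket, and maps $P$ into $I$. By induction $X=\{H,\cdot\}$ with $H\in I\cap A^0$. If $X(A)\subset I$, then $H\in I_2$ by Lemma \ref{l:rho}. Finally $X\Omega=0$ means $DH=0$, and $H^0(I)=H^0(I_2)=0$ by Lemma \ref{l:acyclic}.
\end{proof}

\begin{Theorem}\label{thm:lift}
Let $A$ and $A'$ be BFV-complexes of $(P,J)$ and $(P',J')$, with resolutions $R$ and $R'$.
\begin{enumerate}
\item Every isomorphism $\Phi:A\to A'$ of dg Poisson algebras maps $\Omega$ to $\Omega'$. It induces an isomorphism $\alpha:R\to R'$ of dg algebras, whose degree zero part is a Poisson isomorphism $P\to P'$ mapping $J$ onto $J'$.
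\item Every such $\alpha$ is induced by an isomorphism $\Phi$, called a {\em lift} of $\alpha$.
\item Two lifts of $\alpha$ differ by $\exp\{DK,\cdot\}$ for some $K\in I_2$ of degree $-1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The element $\Phi(\Omega)-\Omega'$ is central and of degree $1$, hence zero. The rest holds because $\Phi$ preserves $I$, because $P=A^0/(I\cap A^0)$ as a Poisson algebra, and because $J=\delta(R^{-1})$.

(2) Identify $P$ with $P'$ by $\alpha$. The linear part $\alpha_1:W\to W'$ of $\alpha$ is an isomorphism. Extend $\alpha$ to an algebra isomorphism $A\to A'$ by using $(\alpha_1^*)^{-1}$ on the ghosts. Let $c$ be a ghost and $b$ an antighost of opposite degree. The bracket of $(\alpha_1^*)^{-1}c$ with the non-linear part of $\alpha(b)$ has degree zero and positive weight, so it lies in $I$. Hence the bracket of $A'$ pulls back to a BFV-bracket on $A$, and $\Omega'$ pulls back to a charge for it. Now apply Proposition \ref{p:bracket} and then Proposition \ref{p:charge}.

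(3) Let $\Phi$ be an automorphism of $A$ inducing the identity on $R$. By Lemma \ref{l:rho} it is pro-unipotent for the filtration $(I_q)$. So $X:=\log\Phi$ converges, and it is a derivation of product and bracket. It satisfies $X(A)\subset I$ and $X\Omega=0$. Proposition \ref{p:inner} applies.
\end{proof}

The following graded version is needed in Section \ref{s:resolution}. Suppose $W$ carries one or more extra gradings, called {\em levels}, which are preserved by $\delta$ and extended to $W^*$ by duality. Then there are a bracket and a charge of level zero. Between complexes of this kind, a level-preserving $\alpha$ has a level-preserving lift. Indeed, the connection can be chosen to respect levels. Every other step above solves a linear equation for one of the operators $[G,\cdot]$, $\rho$, $D$, with a right-hand side of level zero, and we may keep only the level zero component of the solution.

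Let $A[t]$ be the BFV-complex over $P[t]$ obtained from $A$ by extension of scalars, with $t$ central. If $P=\Cinf(U)$, we may use $\Cinf(U\times[0,1])$ in place of $P[t]$. By Proposition \ref{p:inner}(1), an isomorphism $A[t]\to A'[t]$ inducing the identity on $P[t]$ fixes $t$. It is therefore a family of isomorphisms $\Phi_t:A\to A'$, which we call a {\em path}. Let $\Ho$ be the category of dg Poisson $\K$-algebras with quasi-isomorphisms inverted.

\begin{Corollary}\label{cor:path}
Every path satisfies $\partial_t\Phi_t=\Phi_t\circ\{DK_t,\cdot\}$ for some $K_t\in I$ of degree $-1$, and $\Phi_0=\Phi_1$ in $\Ho$. In particular, two lifts of the same $\alpha$ agree in $\Ho$.
\end{Corollary}

\begin{proof}
Apply Proposition \ref{p:inner}(2) to the derivation $\Phi^{-1}\partial_t\Phi-\partial_t$ of $A[t]$. The resulting equation says that
\[
a\mapsto\Phi_t(a)+dt\,\Phi_t\{K_t,a\}
\]
is a morphism of dg Poisson algebras from $A$ to $(A'[t]\oplus dt\,A'[t],\,D+dt\,\partial_t)$. The evaluations at $t=0$ and $t=1$ are both left inverse to the inclusion of $A'$, which is a quasi-isomorphism. So they agree in $\Ho$. For the last claim use the path $\exp(t\{DK,\cdot\})$.
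\end{proof}

\section{Choice of Tubular Neighbourhood}\label{s:tubular}

Let $E\to S$ be a vector bundle with a Poisson structure for which the zero section $S$ is coisotropic. Let $\cE\to E$ be the pull back of $E$ and $\Omega_0$ its tautological section. Over any open neighbourhood $U$ of $S$, the Koszul complex $\Gamma(U,\wedge\cE^*)$ of $\Omega_0$ is a resolution of $\Cinf(S)$. We write $BFV^U(E)$ for any BFV-complex with this resolution. By \cite[Corollary 1]{Schaetz2}, this includes the complexes of that paper and their restrictions, for all connections and charges.

Call $U$ {\em star-shaped} if $te\in U$ for all $e\in U$ and $t\in[0,1]$. The case $U=E$ is allowed. The proof of \cite[Theorem 2]{Schaetz2} gauges a family of sections near $S$. By rescaling we can do so on all of $U$.

\begin{Lemma}\label{l:section}
Let $U$ be star-shaped. Let $s$ be a section of a vector bundle $\mathcal F\to U$ that is transverse to zero and has zero set $S$. Then there is an isomorphism $\cE|_U\to\mathcal F$ mapping $\Omega_0$ to $s$.
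\end{Lemma}

\begin{proof}
Parallel transport along the rays $t\mapsto te$ identifies $\mathcal F$ with the pull back of $\mathcal F|_S$. The derivative of $s$ along $S$ identifies $\mathcal F|_S$ with $E$. So we may assume that $\mathcal F=\cE|_U$, and that the fibre derivative of $s$ along $S$ is the identity.

Then $s_t(e):=s(te)/t$ extends smoothly to $U\times[0,1]$, with $s_0=\Omega_0$ and $s_1=s$. This section vanishes exactly on $S\times[0,1]$, and transversally. By Hadamard's lemma and a partition of unity, its components generate the vanishing ideal of $S\times[0,1]$. Since $\partial_ts_t$ vanishes there, $\partial_ts_t=m_ts_t$ for a smooth family $m_t\in\Gamma(U,\End\cE)$. The linear equation $\partial_tg_t=m_tg_t$, $g_0=\id$, has a fibrewise invertible solution on all of $U\times[0,1]$. It satisfies $g_t\Omega_0=s_t$.
\end{proof}

\begin{Theorem}\label{thm:tubular}
Let $E\to S$ and $E'\to S'$ be as above. Let $U\subset E$ and $U'\subset E'$ be open neighbourhoods of the zero sections, with $U$ star-shaped.
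\begin{enumerate}
\item Every isomorphism $BFV^{U'}(E')\to BFV^U(E)$ of dg Poisson algebras covers a Poisson diffeomorphism $\phi:U\to U'$ with $\phi(S)=S'$.
\item Every such $\phi$ is covered by an isomorphism.
\item Any two isomorphisms covering $\phi$ are joined by a smooth path of such isomorphisms, generated by exact Hamiltonians $DK_t$. Every smooth family of them, parametrized by a manifold $\Sigma$, is smoothly homotopic to a constant family.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) follows from Theorem \ref{thm:lift}(1), since an algebra isomorphism $\Cinf(U')\to\Cinf(U)$ is the pull back by a diffeomorphism.

(2) Lemma \ref{l:section}, applied to $\phi^*\Omega_0'$, gives an isomorphism of Koszul complexes with degree zero part $\phi^*$. It lifts by Theorem \ref{thm:lift}(2).

(3) It suffices to consider an automorphism $\Phi$ of $BFV^U(E)$ covering the identity. On the Koszul complex it is given by a section $g$ of $GL(\cE|_U)$ with $g(e)e=e$. Then $g(te)e=e$ for all $t\in[0,1]$, and in particular $g=\id$ along $S$. So $(e,t)\mapsto g(te)$ is an automorphism of the Koszul complex over $U\times[0,1]$, which joins $\id$ to $g$.

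Lift it to a path $\Psi_t$ by Theorem \ref{thm:lift}(2). After replacing $\Psi_t$ by $\Psi_0^{-1}\Psi_t$ we have $\Psi_0=\id$. By Theorem \ref{thm:lift}(3), $\Phi=\Psi_1\exp\{DK,\cdot\}$ for some $K$. The path $\Psi_t\exp(t\{DK,\cdot\})$ joins $\id$ to $\Phi$, and Corollary \ref{cor:path} describes its generator.

For a family, apply the same argument to $U\times\Sigma$, with the functions on $\Sigma$ central. These functions are fixed along the path by Proposition \ref{p:inner}(1), so the path is a homotopy of families.
\end{proof}

\begin{Corollary}
Let $S$ be a coisotropic submanifold of a Poisson manifold $M$, with normal bundle $E$ and tubular neighbourhoods $\psi_0,\psi_1:E\hookrightarrow M$. The corresponding BFV-complexes are isomorphic if and only if there is a Poisson diffeomorphism $\psi_0(E)\to\psi_1(E)$ preserving $S$. In particular they are isomorphic if $\psi_0(E)=\psi_1(E)$.

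In all cases, their restrictions to $U$ and $\psi_1^{-1}\psi_0(U)$ are isomorphic for every star-shaped neighbourhood $U\subset\psi_0^{-1}(\psi_1(E))$ of $S$.
\end{Corollary}

The last sentence contains \cite[Theorem 2]{Schaetz2}.

Star-shapedness cannot be dropped from Theorem \ref{thm:tubular}. Take $\Pi=0$, $S=\{0\}\subset\R^3$ and $U=U'=\R^3\setminus\{p\}$ with $p\ne0$. Let $\phi$ fix $0$ and exchange the two ends of $U$. On a small sphere around $p$, the sections $\Omega_0$ and $\phi^*\Omega_0$ define maps to $S^2$ of degrees $0$ and $\pm1$. The quotient bundles by these sections have Euler numbers $0$ and $\pm2$ there. So no isomorphism covers $\phi$.

\section{Choice of Resolution}\label{s:resolution}

We return to an arbitrary pair $(P,J)$. In this Section, maps and isomorphisms induce the identity on $P$. For $N$ of finite type and concentrated in degrees $\le-2$, put
\[
R\st N:=R\otimes\Sym(N\oplus\delta N),
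\]
where $\delta N$ is a copy of $N$ with degrees raised by one. This is again a resolution, since $\Sym^r(N\oplus\delta N)$ is contractible for $r>0$.

A {\em stabilisation} of a BFV-complex $A$ with resolution $R$ is a BFV-complex with resolution $R\st N$. By Section \ref{s:bracket} it exists, and for given $N$ it is unique up to isomorphism. If $N=P\otimes_\K N_0$ is free, it can be taken to be the completed tensor product $A\,\hat\otimes\,T$. Here $T$ is the {\em trivial} BFV-complex of $(\K,0)$ with resolution $\K\st{N_0}$ and quadratic charge. This is the stabilisation used in \cite{ML}.

The next Lemma is due to Felder and Kazhdan in their setting \cite[Appendix A]{FK}.

\begin{Lemma}\label{l:stable}
For any two resolutions $R,R'$ of $P/J$ there is an isomorphism $R\st N\cong R'\st{N'}$ for suitable $N,N'$. If $W$ and $W'$ are free, then $N$ and $N'$ can be chosen free.
\end{Lemma}

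\begin{proof}
Suppose that, after stabilising and changing generators, we have identified the dg subalgebras of $R$ and $R'$ generated in degrees $>-n$. For $n=1$ both are $P$. Let $W^{-n}$ and $W'^{-n}$ be the current generators of degree $-n$.

For $w'\in W'^{-n}$, the element $\delta'w'$ lies in the common subalgebra. It is a boundary in $R$, being a cycle of negative degree or an element of $J$. By projectivity there is a linear map $u:W'^{-n}\to R^{-n}$ with $\delta u=\delta'$. Stabilise $R$ by a copy of $W'^{-n}$ placed in degree $-n-1$, with elements $x_{w'}$. Replace the new generators $\delta x_{w'}$ by $\delta x_{w'}+u(w')$.

The subalgebra generated in degrees $\ge-n$ is now the common one with $W^{-n}\oplus W'^{-n}$ adjoined, the differential on these generators being $\delta+\delta'$. Treating $R'$ symmetrically completes the induction step. Each degree is changed only finitely often, so we can pass to the limit.
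\end{proof}

If $N$ is not free, there is no evident Poisson map from $A$ to its stabilisation. We use a span instead. Give $N\oplus\delta N$ level $1$, its dual level $-1$, and all other generators level $0$. Let $\tilde A$ be a BFV-complex with resolution $R\st N$ whose bracket and charge have level zero. As a complex, $\tilde A$ is the product of its components $\tilde A^{[\lambda]}$ of level $\lambda\in\mathbb Z$. Let $L\subset\tilde A^{[0]}$ consist of the series in which every term contains a generator of non-zero level.

\begin{Proposition}\label{p:span}
The quotient $\bar A:=\tilde A^{[0]}/L$ is a BFV-complex with resolution $R$, and
\[
\tilde A\hookleftarrow\tilde A^{[0]}\twoheadrightarrow\bar A
\]
are quasi-isomorphisms of dg Poisson algebras.
\end{Proposition}

\begin{proof}
The ideal $L$ is the closure of $\sum_{\lambda>0}\tilde A^{[\lambda]}\tilde A^{[-\lambda]}$, so it is a Poisson ideal of $\tilde A^{[0]}$. The quotient is the completion of $\Sym(W\oplus W^*)$. The induced bracket is a BFV-bracket, and the class of $\Omega$ is a charge.

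The graded pieces of $L$ for the filtration $F$ carry the differential $\delta\otimes1$. They are sums of complexes with a tensor factor $\Sym^r(N\oplus\delta N)$, $r>0$. Hence $L$ is acyclic.

Let $\sigma$ be the derivation of $R\st N$ that vanishes on $R$ and $N$ and satisfies $\sigma(\delta x)=x$ for $x\in N$. Then $[\delta,\sigma]$ is the derivation $\ell$ that multiplies by the level. Choose $K\in I$ of level zero with $\rho(K)=\sigma$. The derivation $\{DK,\cdot\}-\ell$ of $\tilde A$ preserves the bracket and induces zero on $R\st N$. By Lemma \ref{l:rho} it maps $I_q$ to $I_{q+1}$. So $\{DK,\cdot\}$ is invertible on $\tilde A^{[\lambda]}$ for $\lambda\ne0$. It is also null-homotopic, being equal to $[D,\{K,\cdot\}]$. Hence $\tilde A^{[\lambda]}$ is acyclic for $\lambda\neq0$.
\end{proof}

By Theorem \ref{thm:lift} and Corollary \ref{cor:path}, the lifts of $\id_R$ identify all BFV-complexes with resolution $R$ with a single object $B(R)$ of $\Ho$. Isomorphisms $\alpha$ of resolutions induce isomorphisms $B(\alpha)$, functorially. Proposition \ref{p:span} gives an isomorphism $\iota_N:B(R)\to B(R\st N)$. Call two isomorphisms of resolutions {\em isotopic} if they are joined by a chain of isomorphisms defined over $P[t]$. We have:
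\begin{itemize}
\item[(i)] Isotopic isomorphisms $\alpha$ induce the same $B(\alpha)$.
\item[(ii)] If $\gamma:R\st N\to R'\st{N'}$ is a level-preserving isomorphism with level zero part $\alpha:R\to R'$, then $B(\gamma)\iota_N=\iota_{N'}B(\alpha)$.
\item[(iii)] $\iota_{N\oplus Z}=\iota_Z\,\iota_N$.
\end{itemize}

For (i), lift over $P[t]$ and use Corollary \ref{cor:path}. For (ii), take a level-preserving lift of $\gamma$. It maps one span to the other and induces a lift of $\alpha$. The case $\gamma=\id$ shows that $\iota_N$ does not depend on $\tilde A$.

For (iii), give $N$ and $Z$ separate levels, and choose $\tilde A$ with bracket and charge of level $(0,0)$. The projection $\tilde A^{[0,0]}\to\bar A$ is a quasi-isomorphism, by the argument used for $L$. Composing it with either side of (iii) gives the inclusion $\tilde A^{[0,0]}\to\tilde A$.

For an arbitrary isomorphism $\gamma:R\st N\to R'\st{N'}$ we now put
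\[
\chi(\gamma):=\iota_{N'}^{-1}B(\gamma)\iota_N:\ B(R)\to B(R').
\]
It depends only on the isotopy class of $\gamma$. By (ii) and (iii), it does not change when $\gamma$ is replaced by $\gamma\otimes\id:R\st{N\oplus Z}\to R'\st{N'\oplus Z}$.

\begin{Proposition}\label{p:trivial}
If $R'=R$, then $\chi(\gamma)=\id$.
\end{Proposition}

\begin{proof}
Write $i$ for the inclusion of $R$ into a stabilised resolution, and $\pr$ for the projection onto $R$. For a linear map $h:N\to R$ of degree zero, let $\tau_h$ be the automorphism of $R\st N$ that fixes $R$ and maps $x\in N$ to $x+h(x)$. It is isotopic to the identity through $\tau_{th}$.

{\em Step 1: we arrange $\pr\,\gamma\,i=\id$.} We use the cylinder construction of rational homotopy theory \cite{Halperin}. Let $Z=\{x_w:w\in W\}$ be a copy of $W$ with degrees lowered by one. Let $\sigma$ be the $P$-linear derivation of $R\st{N\oplus Z}$ with $\sigma(w)=x_w$ that kills all other generators. The derivation $\theta:=[\delta,\sigma]$ kills $N$, $\delta N$, $Z$ and $\delta Z$, and $\theta(w)=\delta x_w+\sigma(\delta w)$. By induction on $-|w|$, it is locally nilpotent, and
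\[
e^\theta(w)=w+\delta x_w+\big(\text{a polynomial in } w',x_{w'},\delta x_{w'}\text{ with }|w'|>|w|\big).
\]

For $h:Z\to R$, extended by zero on $N'$, the isomorphism $\gamma_h:=\tau_h(\gamma\otimes\id)e^\theta$ is isotopic to $\gamma\otimes\id$. The dg map $\beta:=\pr\,\gamma_h\,i$ has the form
\[
\beta(w)=\delta h(x_w)+r(w),
\]
where $r(w)$ involves only the values $h(x_{w'})$ with $|w'|>|w|$. Suppose these values have been chosen so that $\beta$ fixes all such $w'$. Then $\delta r(w)=\beta(\delta w)=\delta w$. So $w-r(w)$ is a cycle of negative degree, hence a boundary. By projectivity we can choose $h(x_w)$, linearly in $w$, such that $\beta(w)=w$. We replace $\gamma$ by $\gamma_h$, and $N,N'$ by $N\oplus Z,N'\oplus Z$.

{\em Step 2: we arrange $\pr\,\gamma=\pr$.} Replace $\gamma$ by $\gamma\tau_h$ with $h:=-\pr\,\gamma|_N$. By Step 1, $\pr\,\gamma\tau_h$ is the identity on $R$ and vanishes on $N$, hence also on $\delta N$.

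{\em Step 3.} Now $\gamma$ and $\gamma^{-1}$ preserve the kernels of $\pr$, so they do not lower levels. Write $\gamma=\sum_{\lambda\ge0}\gamma^{[\lambda]}$, where $\gamma^{[\lambda]}$ raises the level by $\lambda$. Then $\sum_\lambda t^\lambda\gamma^{[\lambda]}$ is an isomorphism over $P[t]$, whose inverse is obtained in the same way from $\gamma^{-1}$. So $\gamma$ is isotopic to $\gamma^{[0]}$, which preserves levels and is the identity on $R$. By (ii), $\chi(\gamma^{[0]})=\id$.
\end{proof}

\begin{Theorem}\label{thm:stable}
Let $J$ be a coisotropic ideal of a Poisson algebra $P$ over a field of characteristic zero, and let $A$, $A'$ be BFV-complexes of $(P,J)$.
\begin{enumerate}
\item $A$ and $A'$ have isomorphic stabilisations. If their generators $W,W'$ are free, then $A\,\hat\otimes\,T\cong A'\,\hat\otimes\,T'$ for trivial BFV-complexes $T,T'$.
\item There is a canonical isomorphism $\chi_{A,A'}:A\to A'$ in $\Ho$. These isomorphisms satisfy $\chi_{A',A''}\,\chi_{A,A'}=\chi_{A,A''}$. Every isomorphism $A\to A'$ inducing the identity on $P$ represents $\chi_{A,A'}$.
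\end{enumerate}
In particular, the cohomology of the BFV-complex is determined by $(P,J)$ up to a canonical isomorphism of graded Poisson algebras.
\end{Theorem}

\begin{proof}
Lemma \ref{l:stable} gives an isomorphism $\gamma:R\st N\to R'\st{N'}$, and Theorem \ref{thm:lift} lifts it. This proves (1).

Put $\chi_{A,A'}:=\chi(\gamma)$. Given a further isomorphism $\gamma':R'\st{Z'}\to R''\st{Z''}$, the composition
\[
\gamma'':R\st{N\oplus Z'}\xrightarrow{\ \gamma\otimes\id\ }R'\st{N'\oplus Z'}\xrightarrow{\ \gamma'\otimes\id\ }R''\st{N'\oplus Z''}
\]
satisfies $\chi(\gamma'')=\chi(\gamma')\chi(\gamma)$. Take $R''=R$ and fix $\gamma'$. Proposition \ref{p:trivial} gives $\chi(\gamma)=\chi(\gamma')^{-1}$, so $\chi(\gamma)$ is independent of $N$, $N'$ and $\gamma$. For general $R''$ the same formula is the composition rule. The last assertion of (2) is the case $N=N'=0$.
\end{proof}

Conversely, by Theorem \ref{thm:lift}(1), any stabilisation of $A$ determines the pair $(P,J)$ up to isomorphism. So the stable isomorphism class of the BFV-complex is a complete invariant.

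\begin{Corollary}\label{cor:global}
Let $S$ be a closed coisotropic submanifold of a Poisson manifold $M$. BFV-complexes of $S$ exist on every open neighbourhood of $S$, including $M$ itself. Any two of them, defined on $U_0$ and $U_1$, are stably isomorphic over all of $U_0\cap U_1$. Without any restriction, they are canonically isomorphic in $\Ho$.
\end{Corollary}

\begin{proof}
Existence follows from Lemma \ref{l:tate} and Propositions \ref{p:bracket} and \ref{p:charge}. Brackets and isomorphisms covering the identity are local operators, so they restrict to smaller neighbourhoods of $S$. Restriction is a quasi-isomorphism, since on $F^p/F^{p+1}$ both cohomologies equal $\Cinf(S)\otimes\Sym(W^*)^p$. Now apply Theorem \ref{thm:stable} on $U_0\cap U_1$. All maps that define $\chi$ restrict, so any smaller neighbourhood gives the same isomorphism.
\end{proof}

\section{Choice of Lift}\label{s:natural}

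Theorem \ref{thm:tubular} lifts every Poisson diffeomorphism of $E$ preserving $S$ to $BFV(E):=BFV^E(E)$. A strictly functorial BFV-complex would provide lifts that are compatible with composition. These do not exist in general, so the homotopies in Theorems \ref{thm:tubular} and \ref{thm:stable} cannot be avoided.

\begin{Theorem}\label{thm:natural}
Let $n$ be the rank of $E\to S$.
\begin{enumerate}
\item If $n=1$, every Poisson diffeomorphism of $E$ preserving $S$ is covered by exactly one automorphism of $BFV(E)$.
\item For every $n\ge3$ there are an $E$ and two commuting Poisson diffeomorphisms preserving $S$ that are not covered by commuting automorphisms.
\item For $n=2$ there is an $E$ for which the action of the Lie algebra of Poisson vector fields tangent to $S$ does not lift to an action on $BFV(E)$ by degree zero derivations commuting with $D$.
\end{enumerate}
\end{Theorem}

\begin{proof}
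(1) For a line bundle, $g(e)e=e$ forces $g=\id$. Moreover $I_2=0$. So the lift is unique by Theorem \ref{thm:lift}(3).

In the remaining parts $\Pi=0$, and $\m\subset P$ is the ideal of the origin. We only use the induced action on $W=R^{-1}$, which is compatible with $\delta:W\to J$.

(2) Let $E=\R^2\times\R^n$ have base coordinates $s_1,s_2$ and fibre coordinates $x_1,\dots,x_n$. Let $e_i$ be the basis of $W$ with $\delta e_i=x_i$. Consider the substitutions
\[
g:\ s_1\mapsto s_1+x_1,\ \ s_2\mapsto s_2+x_2,\qquad\quad h:\ x_3\mapsto x_3+s_1x_2-s_2x_1,
\]
which fix all other coordinates. They preserve $J$ and $\m$. They commute, because $s_1x_2-s_2x_1$ is invariant under $g$.

Let $g_0$ be the $g$-semilinear map of $W$ that fixes all $e_i$. Let $h_0$ be the $h$-semilinear map with $e_3\mapsto e_3+s_1e_2-s_2e_1$ that fixes the other $e_i$. Both are compatible with $\delta$. Hence any automorphisms covering $g$ and $h$ act on $W$ as $(1+m)g_0$ and $(1+m')h_0$, where $m,m'$ are $P$-linear with values in $\ker\delta\subset JW$.

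On $Q:=W/\m JW$, the maps $m,m'$ factor through maps $W/\m W\to JW/\m JW$. Both $g_0$ and $h_0$ act as the identity on these two spaces. So on $Q$ the maps $1+m$ and $1+m'$ commute with each other and with $g_0$ and $h_0$. If the two automorphisms commuted, then $g_0$ and $h_0$ would commute on $Q$. But
\[
(g_0h_0-h_0g_0)(e_3)=x_1e_2-x_2e_1\ne0\quad\text{in }Q.
\]

(3) Let $E=\R^2$ have coordinates $x,y$, and let $S=\{0\}$, so that $J=\m$. Suppose $X\mapsto\hat X$ is a lifted action. It descends to $Q:=W/\m^3W$, and $\delta:Q\to\m/\m^4$ is equivariant. Since $W/\m W\cong\m/\m^2$, the Euler vector field acts on $\m^jW/\m^{j+1}W$ by $j+1$. So its eigenspace in $Q$ for the eigenvalue $1$ has a basis $e,f$ with $\delta e=x$ and $\delta f=y$. This is also a basis of $Q$ over $P/\m^3$. Linear vector fields preserve this eigenspace, so they act on $e,f$ as they do on $x,y$. Put
\[
X_1=y^2\partial_x,\quad X_2=x^2\partial_y,\quad X_3=x^2\partial_x-2xy\partial_y,\quad X_4=2xy\partial_x-y^2\partial_y.
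\]

The elements $\hat X_1e$ and $\hat X_1f$ have joint eigenvalues $(0,2)$ and $(-1,3)$ for $(x\partial_x,y\partial_y)$. Together with $\delta\hat X_1e=y^2$, this forces $\hat X_1e=yf$ and $\hat X_1f=0$. By symmetry $\hat X_2e=0$ and $\hat X_2f=xe$. The relations $X_4=[x\partial_y,X_1]$ and $2X_3=[x\partial_y,X_4]$ then give
\[
\hat X_4e=ye+xf,\quad \hat X_4f=-yf,\qquad \hat X_3e=xe,\quad \hat X_3f=-ye-xf.
\]
It follows that
\[
[\hat X_1,\hat X_2]e=-xy\,e-x^2f,\qquad [\hat X_3,\hat X_4]e=-5xy\,e-x^2f.
\]
Thus $[\hat X_3,\hat X_4]-3[\hat X_1,\hat X_2]$ maps $e$ to $2x(xf-ye)$, which is non-zero in $Q$. This contradicts the identity $[X_3,X_4]=3[X_1,X_2]$.
\end{proof}

The arguments for (2) and (3) involve only finite jets at one point. They therefore apply equally to the germ version of the BFV-complex of \cite{Schaetz2}.

\end{document}
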